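\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On the largest nilpotent orbit meeting a centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nilpotent orbit $Ge$ in a simple Lie algebra $\g$, let $\DD(Ge)$ be the largest nilpotent orbit that meets the centralizer of $e$. Ko\v sir and Oblak proved that $\DD$ is idempotent for $\mathfrak{sl}_n$, and Panyushev asked whether this holds for every $\g$. We prove it for the symplectic algebras and for all five exceptional algebras. For the orthogonal algebras we prove that $\DD^3=\DD^2$, and that $\DD^2(\lambda)=\DD(\lambda)$ for all partitions $\lambda$ outside an explicit family, whose smallest member has size $36$. Hence $\DD^2(Ge)$ is a fixed point of $\DD$ in every simple Lie algebra.
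\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$. For a nilpotent $e\in\g$ we write $\g^e$ for its centralizer and $\cN_e$ for the set of nilpotent elements of $\g^e$. The variety $\cN_e$ is irreducible, so exactly one nilpotent orbit meets it in a dense subset. This orbit is denoted by $\DD(Ge)$. Following Panyushev \cite{Pan}, we call an orbit $\OO$, or any of its elements, \emph{self-large} if $\DD(\OO)=\OO$. He classified the self-large orbits and asked whether $\DD(\OO)$ is always one of them, that is, whether $\DD^2=\DD$ \cite[Problem 2]{Pan}.

For $\mathfrak{sl}_n$ the question is also due to Basili and Iarrobino, and it was answered by Ko\v sir and Oblak \cite{KO}. They showed that a generic commuting pair generates a Gorenstein algebra, and then applied Macaulay's theorem together with results of \cite{BI}. Type $A$ is now well understood. Basili \cite{Bas} proved Oblak's recursive formula for $\DD$, and Irving, Ko\v sir and Mastnak \cite{IKM} described $\DD$ and its fibres over any field; see the survey \cite{Kos}. We know of no earlier answer to Panyushev's question in the other types.

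We prove that $\DD^2=\DD$ for $\mathfrak{sp}_{2n}$ (Theorem \ref{thm:sp}) and for $G_2,F_4,E_6,E_7,E_8$ (Theorem \ref{thm:exc}). For $\mathfrak{so}_n$ we prove that $\DD^3=\DD^2$, and that $\DD^2(\lambda)=\DD(\lambda)$ whenever $\lambda$ satisfies one of two explicit conditions (Theorem \ref{thm:so}). One of them always holds if $n\le35$. For the orthogonal partitions that violate both conditions we do not decide whether $\DD(\lambda)$ is self-large. This is the only case of Panyushev's question that is left open.

There are two ingredients. The first is a dimension estimate, valid in all types. If $\DD(Ge)$ is not self-large, then the closure of $Ge$ contains an orbit of larger Bala--Carter rank than $Ge$. This gives a new proof of the theorem of \cite{KO} and reduces the exceptional types to a short list. The second is an argument over $\RR$. If the quadratic form attached to a real symplectic nilpotent has the largest possible positive index, then all its Jordan blocks are even, and this condition is open. It was suggested by the theorem of Lancaster and Rodman on even partial multiplicities of Hamiltonian matrices \cite{LR}.

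The use of the pencil spanned by a commuting pair, and the dimension count in Lemma \ref{lem:Y}, go back to Baranovsky \cite{Bar} and Premet \cite{Pre}. Lemma \ref{lem:Q} is essentially contained in \cite{Pan}. Our general reference for nilpotent orbits is \cite{CM}.

\section{Generic pairs force degenerations of larger rank}

In this section we prove the dimension estimate.

For a nilpotent $x$ we fix an $\mathfrak{sl}_2$-triple $(x,h,x^-)$. We write $\g(i)$ for the eigenspaces of $\ad h$, and put $\g^x(i)=\g^x\cap\g(i)$. The algebra $\fk_x=\g^x(0)$ is reductive, and $r(x)$ denotes its rank. The variety $\cN_x$ is the product of $\g^x(\ge1)$ and the nilpotent cone of $\fk_x$. By \cite{Kostant} it is irreducible and normal, of codimension $r(x)$ in $\g^x$.

The centralizer $\fm_x$ of a maximal torus of $\fk_x$ is a minimal Levi subalgebra containing $x$. In its derived algebra $x$ is distinguished, and therefore even. The semisimple rank of $\fm_x$ is
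$$b(x)=\rk\g-r(x),$$
the rank of the Bala--Carter label of $x$. Finally, we put
$$Q_x=\{z\in\g^x(1):\ x+z\in\overline{Gx}\}.$$

\begin{Lemma}\label{lem:Q}
\begin{enumerate}
\item[(i)] If $z\in\g^x$ and $x+cz\in\overline{Gx}$ for all $c\in\CC$, then $z\in Q_x+\g^x(\ge2)$.
\item[(ii)] The set $Q_x$ is a closed cone, stable under the centralizer of the triple. It equals $\g^x(1)$ only if $\g^x(1)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho(\tau)$ act on $\g(i)$ by $\tau^{i-2}$. This action preserves $\overline{Gx}$, which shows that $Q_x$ is a cone.

In (i) the vector $z$ is tangent to $Gx$ at $x$, so $z\in\g^x\cap[\g,x]=\g^x(\ge1)$. As $\tau\to0$, the element $\rho(\tau)(x+\tau z)$ tends to $x+z_1$, where $z_1$ is the component of degree $1$. Hence $z_1\in Q_x$.

Suppose that $Q_x=\g^x(1)$, and let $z\in\g^x(1)$. For small $c$ write $x+cz=g(c)x$, with $g(c)\in G$ analytic and $g(0)=1$. Then $\g^x(1)$ is tangent to $Gx$ at $g(c)x$, so it is orthogonal to $g(c)\g^x$ under the Killing form $\kappa$. We have $g'(0)\in-[x^-,z]+\g^x$. Differentiating at $c=0$ therefore gives
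$$\kappa(w,[x^-,[z,\xi]])=0\qquad\text{for all } w\in\g^x(1),\ \xi\in\fk_x.$$
The form $\kappa(w,[x^-,w'])$ is nondegenerate on $\g^x(1)$, so $[z,\fk_x]=0$. Thus $z\in\fm_x$, and $z=0$ because $x$ is even in $\fm_x$.
\end{proof}

Since $\g(\ge2)\subset\overline{Gx}$, the lemma yields Panyushev's criterion \cite{Pan}:
\begin{equation}\label{crit}
x\text{ is self-large}\iff \fk_x\text{ is a torus and }\g^x(1)=0.
\end{equation}

We call $(e,x)$ a \emph{generic pair} if $x\in\cN_e\cap\DD(Ge)$.

\begin{Lemma}\label{lem:Y}
Let $e$ and $x$ be commuting nilpotent elements of a semisimple Lie algebra, and let $Y=Ge\cap\g^x$. Then $\codim_{\g^x}Y\ge r(e)$. If the pair is generic, then equality holds, the irreducible components of $Y$ are disjoint and are permuted transitively by $G^x$, and $Y\subset Q_x+\g^x(\ge2)$.
\end{Lemma}

\begin{proof}
The variety of commuting pairs in $Ge\times Gx$ equals both $G\times_{G^x}Y$ and $G\times_{G^e}(Gx\cap\cN_e)$. Hence
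$$\codim_{\g^x}Y=\codim_{\g^e}(Gx\cap\cN_e)\ge r(e).$$
For a generic pair, $Gx\cap\cN_e$ is open in $\cN_e$. Then equality holds, and the variety of pairs is irreducible and normal. This gives the statements on components. For $e'\in Y$ we have $x+ce'\in\cN_{e'}\subset\overline{Gx}$, so Lemma \ref{lem:Q}(i) applies.
\end{proof}

For a generic pair let $Y_0$ be a component of $Y$, and let $Y_1\subset Q_x$ be the closure of its projection to $\g^x(1)$. We put
$$q=\codim_{\g^x(1)}Y_1,\qquad \nu=\dim\fk_x-r(x)+q.$$
By \eqref{crit} and Lemma \ref{lem:Q}(ii), $x$ is self-large if and only if $\nu=0$.

\begin{Proposition}\label{prop:est}
Let $(e,x)$ be a generic pair.
\begin{enumerate}
\item[(i)] There is $e'\in\overline{Ge}\cap\fm_x$ with $b(e')\ge b(e)+\nu$.
\item[(ii)] If $\nu>0$, then $r(e)\ge r(x)+\nu+1\ge\nu+2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $c=r(e)-r(x)-\nu$. The variety $\overline{Y_0}$ is a cone in $\g^x(\ge1)$. The fibre of $\overline{Y_0}\to Y_1$ over $0$ contains $0$, so it has dimension at least $\dim Y_0-\dim Y_1$ at that point. By Lemma \ref{lem:Y} this means that $\overline{Ge}\cap\g^x(\ge2)$ contains an irreducible closed set $Z\ni0$ of codimension at most $c$ in $\g^x(\ge2)$.

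Let $\fm=[\fm_x,\fm_x]$, and let $M$ be the corresponding subgroup. Since $x$ is distinguished in $\fm$, the centralizer $\fm^x$ is a linear subspace of $\g^x(\ge2)$. By the affine dimension theorem, $Z\cap\fm^x$ has codimension at most $c$ in $\fm^x$. There are finitely many nilpotent $M$-orbits, so some orbit $Me'\subset\overline{Ge}$ meets $\fm^x$ in codimension at most $c$. The reductive centralizer of $e'$ in $\fm$ has rank $b(x)-b(e')$. Lemma \ref{lem:Y}, applied to $\fm$, gives $b(x)-b(e')\le c$. This is (i).

If $c\le0$, then $x\in\g^x(\ge2)=Z\subset\overline{Ge}$. As $e\in\cN_e\subset\overline{Gx}$, we get $Ge=Gx$, so $x$ is self-large. Hence $\nu>0$ implies $c\ge1$. It also implies $r(x)\ge1$, because distinguished elements are self-large.
\end{proof}

\begin{Corollary}[Ko\v sir and Oblak \cite{KO}]\label{cor:A}
The map $\DD$ is idempotent for $\mathfrak{sl}_n$.
\end{Corollary}

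\begin{proof}
Here $b(e)$ is the rank of the matrix $e$, which cannot increase on $\overline{Ge}$. Hence $\nu=0$.
\end{proof}

The next lemma will be needed in types $E_6$ and $E_8$.

\begin{Lemma}\label{lem:sym}
Let $(e,x)$ be a generic pair with $\dim\fk_x=1$ and $\dim\g^x(1)=2$. Suppose that an automorphism $\sigma$ of $\g$ fixes $(x,h,x^-)$, acts by $-1$ on $\fk_x$, and preserves $Y_0$. Then $\nu=2$.
\end{Lemma}

\begin{proof}
The weights of $\fk_x$ on $\g^x(1)$ are nonzero, since $x$ is even in $\fm_x$. So $\g^x(1)$ is the sum of two weight lines, which $\sigma$ interchanges. The complement of these lines is a single orbit of the group generated by $\exp\fk_x$ and the scalars. By Lemma \ref{lem:Q}(ii), $Q_x$ lies in the union of the two lines. As $Y_1$ is irreducible and $\sigma$-stable, $Y_1=0$.
\end{proof}

\section{$\DD$ is idempotent for symplectic algebras}

In this section $\g=\g(V)$ is the Lie algebra of a nondegenerate alternating or symmetric form $\langle\,,\rangle$ on $V$. The orthogonal case is included for use in Section \ref{sec:so}.

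An integer is called \emph{good} if it is even in the symplectic case, and odd in the orthogonal case. Let $e$ have Jordan type $\lambda$, with $m_i$ parts equal to $i$. The multiplicity space $M_i$ of the part $i$ is orthogonal if $i$ is good and symplectic otherwise, and $\fk_e=\bigoplus\g(M_i)$. By \eqref{crit}, a partition is self-large if and only if all its parts are good and have multiplicity at most $2$. We write $\beta(\lambda)$ for the number of good $i$ with $m_i$ even and positive.

For $x\in\cN_e$ let $\bar V_j$ be the image of $\ker x^j$ in $\bar V=V/xV$. Then $\dim\bar V_j/\bar V_{j-1}$ is the number of Jordan blocks of $x$ of size $j$.

\begin{Lemma}\label{lem:two}
There is a dense open $G^e$-stable set $U\subset\cN_e\cap\DD(Ge)$ such that every $x\in U$ has the following properties.
\begin{enumerate}
\item[(i)] On $V/eV$ it has at most two Jordan blocks, the second of size at most $\beta(\lambda)$.
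\item[(ii)] Every $e$-subquotient of $\bar V$ that is killed by $e$ has dimension at most $2$.
\end{enumerate}
In particular, every part of $\DD(\lambda)$ has multiplicity at most $2$.
\end{Lemma}

\begin{proof}
We have $V/eV=\bigoplus M_i$. The image of $\g^e$ in its endomorphism algebra contains $\fk_e$ and all maps $M_i\to M_j$ with $i>j$. A regular nilpotent element of $\g(M_i)$ has one Jordan block, unless $M_i$ is orthogonal of even dimension, when it has blocks of sizes $m_i-1$ and $1$. As in \cite{Bar,KO}, we join the first blocks of all the $M_i$ into one chain, and the second blocks into another. The resulting element of $\cN_e$ satisfies (i), which is an open condition.

By (i), $\dim V/(xV+eV)\le2$. So $e$ has at most two Jordan blocks on $\bar V$, which gives (ii). By Lemma \ref{lem:Y}, $e\in\g^x(\ge1)$, so $e$ kills each $\bar V_j/\bar V_{j-1}$.
\end{proof}

It remains to exclude the parts that are not good. For this we pass to real forms.

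\begin{Lemma}\label{lem:real}
Suppose that $V$, the form and $e$ are defined over $\RR$, and that every orthogonal $M_i$ has signature at most $2$ in absolute value. Then every real $x_*\in\cN_e$ is a limit of real points of $U$.
\end{Lemma}

\begin{proof}
The real algebra $\fk_e$ is quasi-split. So the component of $x_*$ in $\fk_e$ lies in the nilradical $\fn_0$ of a real Borel subalgebra of $\fk_e$. The real linear space $\fn=\fn_0+\g^e(\ge1)$ contains $x_*$, and $G^e\fn=\cN_e$. Hence $U\cap\fn$ is a nonempty Zariski open subset of $\fn$, and its real points are dense in $\fn(\RR)$.
\end{proof}

We write $n_+$ for the positive index of a real quadratic form. It is lower semicontinuous.

Let $(W,\omega)$ be a real symplectic space and let $x\in\mathfrak{sp}(W)$ be nilpotent. Then $W$ is an orthogonal sum of Jordan blocks of even size and of pairs of equal blocks of odd size \cite[\S9.3]{CM}. On a block of size $2k$ the form $\omega(w,xw)$ has inertia $(k,k-1)$ or $(k-1,k)$. On a pair of blocks of size $2k+1$ it has inertia $(2k,2k)$. Therefore
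$$n_+\,\omega(w,xw)\le\tfrac12\dim W,$$
and we call $x$ \emph{positive} if equality holds. A positive $x$ has only even blocks, all of the first kind. In particular, for each even $a$ the form $\omega(w,x^{a-1}w)$ is definite on the lowest weight vectors of the blocks of size $a$.

We now construct two families of real commuting pairs $(e,x)$. For $g\in\RR((s))$ put $\bar g(s)=g(-s)$, and let $[s^j]g$ be the coefficient of $s^j$. If $u\in\RR[[s]]$ is even and $u(0)>0$, then
\begin{equation}\label{index}
g\mapsto(-1)^k[s^{2k}](u\bar gg)\quad\text{has rank }2k+1\text{ and }n_+=k+1\text{ on }\RR[[s]].
\end{equation}

For odd $k\le N$, the pair $B(N,k)$ lives on $\RR[s]/(s^N)$. The form is $\pm[s^{N-1}]\bar gg'$, and $x=s$, $e=s^k$. The type of $e$ is the partition of $N$ into $k$ parts that differ by at most $1$.

For even $m\ge2$ and $i\ge1$, the pair $V(m,i)$ is defined as follows. Let
$$F=\{(g_1,g_2)\in\RR[[s]]^2:\ g_1(0)=g_2(0)\},\qquad t=(t_1,t_2)=(s^{m-1},-2s).$$
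Then $F$ is free of rank $m$ over $\RR[[t]]$. It is its own annihilator in $\RR((s))^2$ under the pairing $\Res s^{-1}(\bar g_1g_1'-\bar g_2g_2')$. Hence
$$\langle g,g'\rangle=\pm\Res s^{-1}\bigl(t_1^{-i}\bar g_1g_1'-t_2^{-i}\bar g_2g_2'\bigr)$$
is a nondegenerate form on $F/t^iF$. It is symmetric for even $i$ and alternating for odd $i$. The operators $x=s$ and $e=t$ are skew, and $e$ has type $(i^m)$.

\begin{Lemma}\label{lem:model}
In each of the following cases the sign of the form can be chosen so that:
\begin{enumerate}
\item[(i)] on $V(2,i)$ with $i$ odd, $n_+\langle v,xv\rangle\ge i$;
\item[(ii)] on $V(2,i)$ with $i$ even, $n_+\langle v,exv\rangle\ge i-1$;
\item[(iii)] on $V(m,i)$ with $i$ even, $n_+\langle v,(x+e)xv\rangle\ge mi/2-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each of the three forms is, up to the overall sign, the restriction to $F$ of
$$[s^{2k_1}](u_1\bar g_1g_1)+[s^{2k_2}](u_2\bar g_2g_2),$$
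where $u_1,u_2$ are even series with positive constant terms. The pair $(2k_1,2k_2)$ is $(i-1,i-1)$ in (i), $(i-2,i-2)$ in (ii), and $((m-1)i-2,\,i-2)$ in (iii). In all cases $k_1\equiv k_2\pmod 2$. By \eqref{index}, the sign $(-1)^{k_1}$ gives $n_+=k_1+k_2+2$ on $\RR[[s]]^2$. On the hyperplane $F$ we then have $n_+\ge k_1+k_2+1$.
\end{proof}

\begin{Theorem}\label{thm:sp}
Let $\g=\mathfrak{sp}_{2n}$. For every $\lambda$, all parts of $\DD(\lambda)$ are even and have multiplicity at most $2$. Consequently $\DD^2=\DD$.
\end{Theorem}

\begin{proof}
We realize $\lambda$ over $\RR$ as an orthogonal sum, with one summand $V(2,i)$ for each pair of odd parts $i$, and one summand $B(i,1)$ for each even part $i$. The signs of the latter summands are chosen so that each $M_i$ has signature $0$ or $\pm1$.

Let $x_*$ be the operator $x$ on the summands $V(2,i)$, and $\pm e$ on the summands $B(i,1)$. By Lemma \ref{lem:model}(i) and \eqref{index}, the signs can be chosen so that $x_*$ is positive. All real nilpotent elements near $x_*$ are then positive, and by Lemma \ref{lem:real} one of them lies in $U$. So all parts of $\DD(\lambda)$ are even. Lemma \ref{lem:two} bounds their multiplicities.
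\end{proof}

\section{$\DD$ is idempotent for exceptional algebras}

We use the tables in \cite[\S13.1]{Car} for labels, weighted diagrams, dimensions, reductive centralizers and component groups. Let $d_k$ be the least dimension of an orbit with $b\ge k$. The values we need are
$$\begin{array}{c|ccccc}
&d_2&d_3&d_4&d_5&d_6\\\hline
E_6&32&40&48&&\\
E_7&52&54&70&84&\\
E_8&92&112&128&154&168
\end{array}$$
There are five orbits $Gx$ that are not even and have $\fk_x$ a torus:
\begin{equation}\label{five}
\begin{gathered}
A_4+A_1\text{ and }D_5(a_1)\text{ in }E_6,\qquad A_4+A_1\text{ in }E_7,\\
D_7(a_2)\text{ and }E_6(a_1)+A_1\text{ in }E_8.
\end{gathered}
\end{equation}
We have $r(x)=2$ for the orbit in $E_7$, and $r(x)=1$ for the others. For the two orbits in $E_6$ and for $E_6(a_1)+A_1$, the operator $\ad x$ has exactly two Jordan blocks of size $2$ \cite{Law}. So $\dim\g^x(1)=2$ in these cases.

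Let $\ind x$ be the Dynkin index of the triple of $x$ \cite{Dyn}, normalized to be $1$ on long root vectors. In type $E$ it can be computed in any semisimple regular subalgebra containing $x$, by adding over the simple factors. A partition $\lambda$ contributes $\sum_j\binom{\lambda_j+1}{3}$ in $\mathfrak{sl}_n$, and half of this in $\mathfrak{so}_n$.

The index is also proportional to $\sum(j^3-j)$, summed over the Jordan block sizes $j$ of $\ad x$. By convexity it strictly decreases from an orbit to any orbit in its boundary. Hence
\begin{equation}\label{mono}
\ind\DD(Ge)\ge\ind y\quad\text{for all }y\in\cN_e,\quad\text{with equality only if }y\in\DD(Ge).
\end{equation}

\begin{Lemma}\label{lem:table}
In $E_8$, an element $e$ of each orbit in the first column commutes with a nilpotent $y$ whose index is at least the number in the last column.
$$\begin{array}{l|l|c}
e&\text{construction}&\ind y\\\hline
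A_2,\ A_2+A_1&\text{(a)}&156\\
2A_2,\ A_5&\text{(b)}&156\\
A_3,\ A_3+A_1,\ A_3+2A_1,\ A_3+A_2,\ D_4(a_1)+A_1&\text{(c)}&120\\
D_4,\ D_4+A_1,\ D_5(a_1),\ D_5&\text{(d)}&88\\
D_4(a_1)&\text{(e)}&120\\
A_4&\text{(f)}&184
\end{array}$$
\end{Lemma}

\begin{proof}
(a) In the subalgebra $E_6+A_2$, let $y$ be regular in $E_6$. It commutes with the factor $A_2$ and with a highest root vector of $E_6$.

(b) Let $J$ be the Albert algebra. Write $E_7=J^-\oplus\mathfrak{str}(J)\oplus J^+$, and let $y$ be regular in $F_4=\operatorname{Der}J$. On the traceless part of $J$, the kernel of $y$ is a plane consisting of nilpotent elements. The lines $\CC u$ with $u^2=0$ form a flag variety of $F_4$, on which $y$ has exactly one zero. So there is $u\in J$ with $yu=0$, $u^2\ne0$ and $u^3=0$. Then $y$ commutes with $1^++u^-$ and with $u^++u^-$.

Elements of $J$ with the same minimal and characteristic polynomials are $F_4$-conjugate \cite[Ch.~IX]{Jac}. To identify the orbits we may therefore take $u$ to be a symmetric $3\times3$ matrix. The two elements then become
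$$\begin{pmatrix}0&1\\u&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&u\\u&0\end{pmatrix}$$
in a regular subalgebra $\mathfrak{sl}_6$. They have types $(6)$ and $(3,3)$.

(c) Let $y\in\mathfrak{so}_{16}$ have type $(11,5)$. Taking an odd power of $y$ on each of its two blocks gives, in the order of the table, the types
$$(5,1^{11}),\quad(5,2^2,1^7),\quad(5,2^4,1^3),\quad(5,3,2^4),\quad(4^2,3,2^2,1).$$

(d) In the same way, $y$ of type $(9,7)$ gives $(7,1^9)$, $(7,2^2,1^5)$, $(7,2^4,1)$ and $(9,1^7)$.

(e) Let $y$ be regular in $\mathfrak{sl}_9$, and let $e=y^3$.

(f) In the pair $V(4,4)$, the operator $y=s$ has two Jordan blocks and $y^{12}\ne0$. So its type is at least $(13,3)$. By $O_{16}$-conjugation this applies to both $SO_{16}$-orbits of type $(4^4)$. We take the one that meets the subalgebra $A_7\subset E_7$.

It remains to identify the orbits of these elements $e$. The index determines the orbit, except for the values $4,10,12,20,30$, each of which is shared by two orbits. The elements listed as $A_2$, $A_3$ and $A_3+2A_1$ are regular in Levi subalgebras of those types. The element in (e) is regular in $3A_2\subset E_6$, so it is not of type $A_3+2A_1$. The element in (f) lies in $E_7$, so it is not of type $2A_3$. The element $(7,2^4,1)$ is regular in $D_4+2A_1$ and has $b\le6$, so it is not of type $A_4+A_3$.
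\end{proof}

\begin{Theorem}\label{thm:exc}
If $\g$ is of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, then $\DD^2=\DD$.
\end{Theorem}

\begin{proof}
Suppose that $(e,x)$ is a generic pair with $\nu>0$. By Proposition \ref{prop:est},
\begin{equation}\label{bounds}
b(e)\le\rk\g-r(x)-\nu-1,\qquad r(x)\ge1,\qquad\dim Ge>d_{b(e)+\nu}.
\end{equation}
In particular $e\ne0$.

\emph{The case $\nu\ge2$.} Here $b(e)\le\rk\g-4$, which excludes $G_2$ and $F_4$. The largest dimensions of orbits with $b=1,2,\dots$ are $22,42$ in $E_6$, and $34,66,84$ in $E_7$, and $58,114,148,180$ in $E_8$. The orbits with $b=4$ in $E_8$ other than $A_4$ have dimension at most $168$. So \eqref{bounds} leaves only $e$ of type $A_4$ in $E_8$.

By Lemma \ref{lem:table} and \eqref{mono}, $\ind x\ge184$. In a proper Levi subalgebra not of type $E_7$, all indices are at most $182$. So $\fm_x$ is of type $E_7$. Proposition \ref{prop:est}(i) gives $e'\in\fm_x$ with $b(e')\ge6$ and $\dim Ge'<180$. The only such orbit is $2A_2+2A_1$. But $E_7$ has no Levi subalgebra of that type, a contradiction.

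\emph{The case $\nu=1$.} Since $\dim\fk_x-r(x)$ is even, $\fk_x$ is a torus and $q=1$. So $x$ belongs to one of the orbits \eqref{five}.

In $E_6$ the group $G^x$ is connected for both orbits, so $Y$ is irreducible. Let $\theta$ be an automorphism of $\g$ acting by $-1$ on a Cartan subalgebra that contains $\fk_x$ and $h$. The semisimple element of any triple is conjugate to its negative, and it determines the triple up to conjugacy. Hence $\theta$ preserves every nilpotent orbit. For the same reason, the product $\sigma$ of $\theta$ with a suitable element of the Levi subgroup of $\fm_x$ fixes $(x,h,x^-)$. This $\sigma$ preserves $Y$ and acts by $-1$ on $\fk_x$. Lemma \ref{lem:sym} gives $\nu=2$, a contradiction.

In $E_7$ we have $\ind x=21$, and \eqref{bounds} shows that $e$ is of type $A_2$, $A_2+A_1$ or $A_3$. Let $y_1+y_2$ be regular in the Levi subalgebra $A_4+A_2$. It has index $24$, and it commutes with $y_2$ and $y_1^2$, which are of the first two types. The third type is $(5,1^7)$ in $\mathfrak{so}_{12}$. It commutes with an element of type $(7,5)$, of index $38$. Each case contradicts \eqref{mono}.

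In $E_8$ we have $\ind x=70$ or $85$. By \eqref{bounds}, $e$ is of type $A_4+A_1$ or belongs to one of the fifteen orbits of Lemma \ref{lem:table}. Those fifteen are excluded by \eqref{mono}.

So $e$ is of type $A_4+A_1$. Let $\sigma\in G$ be an element of order $4$ with $\g^\sigma$ of type $A_7+A_1$, and let $y=y_1+y_2$ be regular in $\g^\sigma$. The element $y_1^2+y_2$ has index $21$, so we may assume that it is $e$. As $\ind y=85$, it follows from \eqref{mono} that $x$ is of type $E_6(a_1)+A_1$, and we may assume that $x=y$.

Choose the triple of $x$ in $\g^\sigma$. Then $\fk_x\cap\g^\sigma=0$, so $\sigma$ acts by $-1$ on the one-dimensional torus $\fk_x$. The components of $Y$ are disjoint and $\sigma$ fixes $e$, so $\sigma$ preserves the component through $e$. Lemma \ref{lem:sym} again gives $\nu=2$, a contradiction.
\end{proof}

\section{$\DD^2(\lambda)$ is self-large for orthogonal algebras}\label{sec:so}

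Let $\g=\mathfrak{so}(V)$ with $\dim V=n$. By Lemma \ref{lem:two}, $\DD(\lambda)$ is self-large if and only if it has no even part.

If $f\in\g^x$, then $W=V/\ker f$ is symplectic for the form $\omega(u,v)=\langle u,fv\rangle$, and $x$ acts on it. Over $\RR$, the action of $x$ on $W$ is positive exactly when $n_+\langle v,fxv\rangle\ge\frac12\rk f$.

\begin{Lemma}\label{lem:vanish}
Let $x$ and $f\in\g^x(\ge1)$ be real, and suppose that $x$ is positive on $W$. Then for all even $a,b\ge2$,
$$\bigl\langle\ker x^a,\ fx^{(a+b)/2-2}\ker x^b\bigr\rangle=0.$$
\end{Lemma}

\begin{proof}
Grade $V$ and $W$ by the weights of $\mathfrak{sl}_2$-triples of $x$ in $\mathfrak{so}(V)$ and $\mathfrak{sp}(W)$. Let $u\in\ker x^a$. Then $u\in V(\ge1-a)$, so $\langle u,fx^{a-1}u\rangle=0$ by degrees.

The image $w$ of $u$ lies in $W(\ge1-a)$. Its component $w'$ of weight $1-a$ is a lowest weight vector for the blocks of size $a$, and $\omega(w',x^{a-1}w')=\langle u,fx^{a-1}u\rangle=0$. By positivity $w'=0$. All weights of $W$ are odd, so $w\in W(\ge3-a)$. The same holds for $b$. The pairing in the statement therefore has total weight at least $(3-a)+(3-b)+(a+b-4)=2$, so it vanishes.
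\end{proof}

\begin{Proposition}\label{prop:isol}
Suppose that $a$ is an even part of $\DD(\lambda)$. Then none of $a\pm1$, $a\pm2$ is a part of $\DD(\lambda)$, and $\beta(\lambda)\ge2$.
\end{Proposition}

\begin{proof}
We realize $\lambda$ as in the proof of Theorem \ref{thm:sp}, now with $V(2,i)$ for the pairs of even parts and $B(i,1)$ for the odd parts. By Lemma \ref{lem:model}(ii) and \eqref{index}, there is a real $x_*\in\cN_e$ that is positive on $V/\ker e$. By Lemma \ref{lem:real}, some real $x\in U$ is positive on $V/\ker e$ as well.

We apply Lemma \ref{lem:vanish} with $f=e$ to the pairs $(j,j)$ and $(j,j+2)$. Since $(\ker x^j)^\perp=x^jV$, we obtain for all even $j\ge2$
\begin{equation}\label{wide}
e\ker x^j\subset x^2V+\ker x^{j-2},\qquad e\ker x^{j+2}\subset xV+\ker x^{j-1}.
\end{equation}
So $e$ kills $\bar V_j/\bar V_{j-2}$ and $\bar V_{j+2}/\bar V_{j-1}$. These spaces have dimension at most $2$ by Lemma \ref{lem:two}(ii). An even part has multiplicity at least $2$, and the first claim follows.

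Now let $V'=V/(x^2V+\ker x^{a-2})$. Since $a-1$ is not a part, $V'$ is a free module over $\RR[x]/(x^2)$, with one generator for each block of size at least $a$. By \eqref{wide}, $e$ kills the two generators that come from the blocks of size $a$. Smith normal form shows that $V'/eV'$ has a free summand of rank $2$. Hence $x$ has two Jordan blocks of size at least $2$ on $V/eV$. By Lemma \ref{lem:two}(i), $\beta(\lambda)\ge2$.
\end{proof}

A \emph{run} of $\lambda$ is a maximal set of consecutive integers that are all parts of $\lambda$. A run is \emph{singular} if its smallest and largest elements are even and all its odd elements have odd multiplicity. Two runs are \emph{neighbours} if exactly one integer lies between them.

For an odd part $i$, put $c_i=1$ if $m_i$ is odd and $c_i=2$ if $m_i$ is even. Let
$$c(\lambda)=\sum c_i+2\cdot\#\{\text{singular runs}\}.$$

\begin{Lemma}\label{lem:corank}
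If no two singular runs of $\lambda$ are neighbours, then $\dim\ker x\ge c(\lambda)$ for all $x\in\cN_e$.
\end{Lemma}

\begin{proof}
Grade $V$ and $\g^e$ by the triple of $e$, and write $x=x_0+x_1+\cdots$. By semicontinuity we may assume that $x_0$ is regular in $\fk_e$. We have $V(0)=\bigoplus_{i\text{ odd}}M_i$ and $V(-1)=\bigoplus_{i\text{ even}}M_i$. The component $x_j$ connects only parts that differ by at most $j$.

For odd $i$, the alternating form $\langle u,x_0v\rangle$ on $M_i$ has corank $c_i$. Choose an isotropic subspace $N_i$ for it, of dimension $(m_i+c_i)/2$.

Consider a singular run with $k+1$ even and $k$ odd elements. On its share of $V(-1)$ the kernel of $x_0$ has dimension $k+1$. On its share of $V(0)$ the cokernel of $x_0$ has dimension $k$. So there is a vector $y=y_{-1}+y_0$ supported on the run, with
$$y_{-1}\ne0,\qquad x_0y_{-1}=0,\qquad x_1y_{-1}+x_0y_0=0.$$
Thus $xy\in V(\ge1)$.

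Let $N$ be spanned by $V(\ge1)$, the spaces $N_i$, and one such vector $y$ for each singular run. We claim that $N$ is isotropic for the alternating form $\langle u,xv\rangle$. By degrees, only the pairing of vectors $y',y$ from two different singular runs needs checking. It equals $\langle y'_{-1},\,x_2y_{-1}+x_1y_0\rangle$, which vanishes because the two runs are not neighbours. Hence $\dim\ker x\ge2\dim N-n=c(\lambda)$.
\end{proof}

\begin{Proposition}\label{prop:runs}
If no two singular runs of $\lambda$ are neighbours, then $\DD(\lambda)$ has no even part.
\end{Proposition}

\begin{proof}
Divide the copies of each odd part $i$ into $c_i$ groups of odd cardinality. We attach each even part, with all its copies, to a group of an adjacent odd part, using every group at most once. In a nonsingular run this is possible: if the run has an odd end we attach every even part in the direction of that end, and otherwise in the direction of one fixed odd part of even multiplicity. In a singular run it is possible for all even parts but the largest.

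Each group, together with what is attached to it, has an odd number $k$ of parts and an odd size $N$. We realize it by $B(N,k)$. Each unattached even part $i$ is realized by $V(m_i,i)$. Let $x_*$ be the sum of the operators $x$ of these summands. By \eqref{index} and Lemma \ref{lem:model}(iii), the signs of the forms can be chosen so that
$$n_+\langle v,(x_*+e)x_*v\rangle\ge\tfrac12\bigl(n-c(\lambda)\bigr).$$

Each orthogonal $M_i$ is the sum of at most two spaces, on each of which $x_*$ induces a skew operator with a single Jordan block. Each of these spaces has signature $\pm1$, so Lemma \ref{lem:real} applies. Hence there is a real $x\in U$ such that
$$n_+\langle v,(x+\tau e)xv\rangle\ge\tfrac12\bigl(n-c(\lambda)\bigr)$$
for all real $\tau$ near $1$.

By Lemma \ref{lem:corank}, the rank of $f=x+\tau e$ is at most $n-c(\lambda)$. So $x$ is positive on $V/\ker f$. Also $f\in\g^x(\ge1)$ by Lemma \ref{lem:Y}. For even $a$, Lemma \ref{lem:vanish} now gives
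$$\langle u,x^{a-1}v\rangle+\tau\langle u,ex^{a-2}v\rangle=0\qquad\text{for all }u,v\in\ker x^a.$$
Using two values of $\tau$, we see that the form $\langle u,x^{a-1}v\rangle$ vanishes on $\ker x^a$. The rank of this form is the number of Jordan blocks of size $a$.
\end{proof}

\begin{Theorem}\label{thm:so}
Let $\g=\mathfrak{so}_n$. Then $\DD^3=\DD^2$. Moreover, $\DD^2(\lambda)=\DD(\lambda)$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] at most one odd integer occurs in $\lambda$ with positive even multiplicity;
\item[(ii)] no two singular runs of $\lambda$ are neighbours.
\end{enumerate}
\end{Theorem}

\begin{proof}
Under (i) we use Proposition \ref{prop:isol}, and under (ii) Proposition \ref{prop:runs}. For arbitrary $\lambda$, Proposition \ref{prop:isol} shows that no two even parts of $\DD(\lambda)$ differ by $2$. So $\DD(\lambda)$ satisfies (ii), and $\DD^2(\lambda)$ is self-large.
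\end{proof}

\begin{Example}
Suppose that $\lambda$ violates both (i) and (ii). Then it has two neighbouring singular runs, which contain even parts $i$ and $i+2$. It also has two odd parts of even multiplicity, and these are neither in the two runs nor adjacent to them. This forces $n\ge44,40,36$ for $i=2,4,6$ respectively, and $n\ge44$ for $i\ge8$. Hence $\DD$ is idempotent on $\mathfrak{so}_n$ for all $n\le35$. The smallest partition that violates both conditions is $(8^2,6^2,3^2,1^2)$.
\end{Example}

Combining Corollary \ref{cor:A} with Theorems \ref{thm:sp}, \ref{thm:exc} and \ref{thm:so}, we obtain a statement that holds in all types.

\begin{Corollary}
For every nilpotent orbit $\OO$ in a complex simple Lie algebra, the orbit $\DD^2(\OO)$ is self-large.
\end{Corollary}

\end{document}
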